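\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\renewcommand{\t}[1]{\textnormal{#1}}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
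\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\D}{D}

\begin{document}
\title{Cluster Tilting and Log Terminal Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complex Cohen--Macaulay isolated singularity of dimension $d$ with an $n$-cluster tilting module. For $n=d-1$ such a module gives a noncommutative crepant resolution, and $R$ is known to be log terminal. We treat the range $n\leq d-2$, where the resolution need not be crepant and $R$ need not be $\Q$-Gorenstein. We prove that $R$ is of klt type, that its general anticanonical divisor has canonical singularities, and that its general linear section of dimension $n+1$ has rational singularities. The last statement bounds the Loewy length of a general artinian reduction by $n+1$, whatever the value of $d$. We then show that $d\leq 2n+2$ if $R$ is not $\Q$-Gorenstein, and also if $R$ is standard graded or nearly Gorenstein and is not a hypersurface. All of this follows from one estimate for orders of differential forms, which is proved by factoring a product of Kodaira--Spencer classes.
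\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and History}
Let $X$ be a Cohen--Macaulay (=CM) complex affine variety of dimension $d\geq2$ which is smooth outside a point $x$, and put $R:=\widehat{\cO}_{X,x}$. By \cite[3.8]{Artin}, every complete local CM $\C$-algebra of dimension at least two with residue field $\C$ and an isolated singularity has this form. The category $\CM R$ of maximal CM modules rarely has finitely many indecomposable objects. Iyama's higher Auslander--Reiten theory replaces that condition by the following one.

\begin{defin}[\cite{Iyama1}]
Let $n\geq1$. A module $M\in\CM R$ is \emph{$n$-cluster tilting} if
\begin{align*}
\add M&=\{W\in\CM R:\Ext^i_R(M,W)=0\mbox{ for }0<i<n\}\\
&=\{W\in\CM R:\Ext^i_R(W,M)=0\mbox{ for }0<i<n\}.
\end{align*}
\end{defin}

The problem addressed here is to determine what the existence of such a module says about the singularity. Three cases have been studied.

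The first is $n=d-1$. Then $\End_R(M)$ is a noncommutative crepant resolution \cite{Iyama2}. Stafford and Van den Bergh proved that the centres of such algebras have rational singularities \cite{SV}, and Ingalls and Yasuda strengthened the conclusion to log terminal \cite{IY}.

The second is $n=1$, which is finite CM type. Eisenbud and Herzog classified the standard graded examples \cite{EH}. Those of dimension at least two have minimal multiplicity, and those of dimension at least four are hypersurfaces.

The third is the Gorenstein case. Bergh showed that a Gorenstein ring with an $n$-cluster tilting module and $n\leq d-2$ is a hypersurface \cite{Bergh}, extending Herzog's theorem for $n=1$ \cite{Herzog}. For $n=2$ there are such hypersurfaces in every odd dimension, by \cite{BIKR} and Kn\"orrer periodicity.

This leaves the non-Gorenstein rings with $2\leq n\leq d-2$, about which, as far as we know, nothing general has been proved. They exist: Hanihara found a $2$-cluster tilting module on the cone over the Segre embedding of $\mathbb{P}^1\times\mathbb{P}^2$ \cite{Hanihara}, an analogue of the two threefolds of finite CM type found by Auslander and Reiten \cite{AR}. The earlier methods do not reach them. Indeed $\End_R(M)$ need not be CM, the stable category is not a Calabi--Yau triangulated category, and in Hanihara's example $K_X$ is not $\Q$-Cartier. The three known cases suggest three questions.

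\begin{question}\label{Q}
Suppose that $\CM R$ has an $n$-cluster tilting module with $n\leq d-2$.\\
(1) Is $X$ of klt type, that is, is $(X,\Theta)$ Kawamata log terminal for some effective $\Q$-divisor $\Theta$?\\
(2) Is there an analogue of minimal multiplicity that depends on $n$ but not on $d$?\\
(3) If $R$ is not a hypersurface, is $d$ bounded in terms of $n$?
\end{question}

We answer (1) and (2) affirmatively, with no further hypotheses. Our answer to (3) is only partial; the case left open is described after \ref{dimintro}. The proofs are uniform in $n$, so we do not exclude the values $n=1$ and $n=d-1$ from the statements, but our concern is the range between them.

\subsection{Hyperplane Sections and Anticanonical Divisors}
Write $\m$ for the ideal of $x$, and $\omega^*$ for the dual of the canonical module $\omega$. A non-zero $\varphi\in\omega^*$ defines an effective anticanonical divisor on $X$. If $R$ is not Gorenstein, every such divisor passes through $x$.

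\begin{thm}[=\ref{klt}]\label{kltintro}
Suppose that $\CM R$ has an $n$-cluster tilting module and $d\geq n+2$. Then\\
\t{(1)} $X$ is of klt type.\\
\t{(2)} If $R$ is not Gorenstein, a general anticanonical divisor $D$ has Gorenstein canonical singularities. So does $D\cap\{f_1=\dots=f_j=0\}$ for general $f_1,\dots,f_j\in\m$ and $j\leq d-n-2$.
\end{thm}

The next result says that $X$ is a deformation of a rational singularity whose dimension depends only on $n$.

\begin{thm}[=\ref{rational}, \ref{multiplicity}]\label{ratintro}
Suppose that $\CM R$ has an $n$-cluster tilting module and $d\geq n+1$. Let $f_1,\dots,f_d\in\m$ be general. Then\\
\t{(1)} The $(n+1)$-dimensional variety $\{f_1=\dots=f_{d-n-1}=0\}$ has rational singularities.\\
\t{(2)} $\m^{n+1}R\subseteq(f_1,\dots,f_d)R$. Hence the multiplicity of $R$ is at most $\binom{h+n}{n}$, where $h:=\dim_\C\m/\m^2-d$.
\end{thm}

The exponent $n+1$ cannot be lowered, for any $n$ (see \ref{sharp}).

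\subsection{Bounds on the Dimension}
The \emph{canonical trace} $\tr\omega$ is the image of the pairing $\omega^*\otimes\omega\to\cO_X$. One calls $R$ \emph{nearly Gorenstein} if $\m\subseteq\tr\omega$ \cite{HHS}. Let $k$ be the embedding dimension of the artinian ring $\cO_X/\tr\omega$, with $k:=0$ if $R$ is Gorenstein.

\begin{thm}[=\ref{dimension}]\label{dimintro}
Suppose that $\CM R$ has an $n$-cluster tilting module and that $R$ is not a hypersurface. Then
\[
d\leq n+1+\max\{n+1,k\}.
\]
Moreover $d\leq 2n+2$ in each of the following cases.\\
\t{(1)} $R$ is nearly Gorenstein.\\
\t{(2)} $K_X$ is not $\Q$-Cartier.\\
\t{(3)} The coordinate ring of $X$ is standard graded and $x$ is the vertex.
\end{thm}

Thus \ref{Q}(3) remains open only for $\Q$-Gorenstein log terminal singularities that are not standard graded and have $k\geq d-n-1$. We do not claim that $2n+2$ is optimal, and we know no example other than hypersurfaces with $d>n+2$.

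\subsection{The Main Estimate}
Let $E$ be a prime divisor on a smooth birational model $Y\to X$, lying over $x$. At the generic point of $E$, the Jacobian matrix of $Y\to X$ has elementary divisors of orders $e_1\leq\dots\leq e_d$. An element $\sigma\in\omega$, and the reciprocal $\varphi^{-1}$ of a non-zero $\varphi\in\omega^*$, are rational $d$-forms on $Y$, so they have orders along $E$.

\begin{thm}[=\ref{estimate}]\label{estintro}
Suppose that $\CM R$ has an $n$-cluster tilting module.\\
\t{(1)} If $d\geq n+1$, then $\ord_E\sigma\geq e_{n+2}+\dots+e_d$ for all $\sigma\in\omega$.\\
\t{(2)} If $d\geq n+2$, then $\ord_E\varphi^{-1}\geq e_{n+3}+\dots+e_d$ for some non-zero $\varphi\in\omega^*$.
\end{thm}

The completed local ring of $E$ is a family of $R$-modules, and its $d$ Kodaira--Spencer classes multiply to the dual of a volume form on $Y$. We lift this family to $\End_R(M)$. Every simple module except the one belonging to $R$ has projective dimension at most $n+1$. As a result, all but $n+1$ or $n+2$ of the factors can be computed over $R$, where the $i$th factor vanishes to order $e_i$. The two parts of \ref{estintro} come from two different lifts.

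Several ingredients have precedents. Products of extension classes, and in particular classes coming from families of modules, were used by Rouquier \cite{Rouquier} and Oppermann \cite{Oppermann} to bound representation dimension from below. Testing a noncommutative resolution on divisorial valuations is the strategy of \cite{SV}. The deduction of \ref{ratintro}(2) from rationality follows Huneke and Watanabe \cite{HW}, and \S\ref{nonQ} uses a standard inequality for flips \cite[5-1-17]{KMM}.

\subsection{Conventions}
We keep the notation $X,x,R,d,\m,\omega$, and also write $\m$ and $\omega$ for their localizations and completions at $x$. The variety $X$ is normal, and $\omega$ is the module of regular $d$-forms on $X\setminus\{x\}$. A \emph{general} element of $\m$ or $\omega^*$ is a general $\C$-linear combination of a fixed finite generating set. Regular rings count as hypersurfaces. Modules over endomorphism rings are right modules, and $g\circ f$ means $f$ followed by $g$. Birational terminology is that of \cite{KM}.

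From now on $M$ is an $n$-cluster tilting $R$-module with no repeated summands, and
\[
\Lambda:=\End_R(M),\qquad c:=d-n-1.
\]
Note that both $R$ and $\omega$ are summands of $M$.

\section{Preliminaries}

\subsection{Resolutions by Cluster Tilting Modules}
The two lemmas in this subsection are standard in higher Auslander--Reiten theory \cite{Iyama1,Iyama2}. We include the proofs, which are short.

\begin{lemma}\label{resolution}
Each $W\in\CM R$ has a resolution $0\to M_{n-1}\to\dots\to M_0\to W\to0$ with $M_i\in\add M$ that stays exact under $\Hom_R(M,-)$.
\end{lemma}
\begin{proof}
Put $W_0:=W$, and let $W_{j+1}$ be the kernel of a right $(\add M)$-approximation $M_j\to W_j$. The approximations are surjective since $R\in\add M$, so every $W_j$ lies in $\CM R$. The approximation property and induction give $\Ext^i_R(M,W_j)=0$ for $1\leq i\leq j\leq n-1$. Hence $W_{n-1}\in\add M$.
\end{proof}

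For an indecomposable summand $W$ of $M$, let $S_W$ be the simple top of the projective $\Lambda$-module $\Hom_R(M,W)$.

\begin{lemma}\label{simples}
\t{(1)} If $W\not\cong R$, then $\pd_\Lambda S_W\leq n+1$, and $\Ext^i_\Lambda(S_W,\Hom_R(M,\omega))=0$ for all $i$.\\
\t{(2)} $\pd_\Lambda S_R<\infty$.
\end{lemma}
\begin{proof}
(1) A projective cover of the radical of $\Hom_R(M,W)$ comes from a map $C_1\to W$ in $\add M$. Every map $R\to W$ is radical, so $C_1\to W$ is surjective and its kernel lies in $\CM R$. Applying \ref{resolution} to the kernel gives an exact sequence
\[
0\to C_{n+1}\to\dots\to C_1\to W\to0
\]
with terms in $\add M$, which $\Hom_R(M,-)$ turns into a projective resolution of $S_W$. The Ext groups in question are computed by applying $\Hom_R(-,\omega)$ to this sequence, and that functor is exact on $\CM R$.\\
(2) The radical of $\Hom_R(M,R)$ is $\Hom_R(M,\m)$. By \cite{AB} there is an exact sequence $0\to W'\to W\to\m\to0$ in which $W\in\CM R$ and $W'$ has a finite resolution by $\add\omega$. Since $\Ext^{>0}_R(M,\omega)=0$, both the sequence and the resolution stay exact under $\Hom_R(M,-)$. Now apply \ref{resolution} to $W$.
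\end{proof}

\subsection{Divisors and Differential Forms}\label{divisors}
Let $E\subset Y$ be a prime divisor over $x$ as above. Let $V$ be the completion of $\cO_{Y,E}$, with uniformizer $\pi\in\cO_{Y,E}$ and fraction field $K$. There is an induced local homomorphism $\rho\colon R\to V$.

By the definition of $e_1\leq\dots\leq e_d$, the free module $\Omega^1_Y\otimes V$ has a basis $\eta_1,\dots,\eta_d$ such that the image of $\Omega^1_X\otimes V$ is spanned by the $\pi^{e_i}\eta_i$. The dual basis $\partial_1,\dots,\partial_d$ consists of continuous $\C$-derivations of $V$. It satisfies
\begin{equation}\label{divisible}
\partial_i(\cO_{X,x})\subseteq\pi^{e_i}V,
\end{equation}
and the order along $E$ of a rational $d$-form is the valuation of its pairing with $\partial_1\wedge\dots\wedge\partial_d$.

\begin{lemma}\label{elementary}
Let $I\subseteq\m$ be an ideal with $\dim_\C\m/I=l$. Then $e_i\geq\ord_EI$ for $i\geq l+2$. In particular $e_i\geq\ord_E\m$ for $i\geq2$.
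\end{lemma}
\begin{proof}
Put $a:=\ord_EI$, and let $u_1,\dots,u_l$ span $\m$ modulo $I$. For $g\in I$, the form $dg$ is a multiple of $d\pi$ modulo $\pi^a$. Hence the image of $\Omega_X^1\otimes V$ in $\Omega^1_Y\otimes V/\pi^a$ lies in the span of $d\pi,du_1,\dots,du_l$. As $V$ is a discrete valuation ring, this image needs at most $l+1$ generators. Its minimal number of generators is the number of $i$ with $e_i<a$.
\end{proof}

In \S\ref{dimsection} we also need divisors along which some form has small order.

\begin{lemma}\label{rees}
Let $(O,\n)$ be the local ring of a normal $d$-dimensional variety at a point of codimension $b\geq1$. Then there are a prime divisor $E$ with centre $\n$, and a form $\sigma\in\Omega^d_{O/\C}$, such that $\ord_E\sigma=b\ord_E\n-1$.
\end{lemma}
\begin{proof}
Let $g_1,\dots,g_b$ generate a reduction of $\n$, and let $u_1,\dots,u_{d-b}\in O$ lift a transcendence basis of $O/\n$. Let $E$ be a component of the fibre over $\n$ in the normalized blowup of $(g_1,\dots,g_b)$. It is a divisor, and it is finite and surjective over $\mathbb{P}^{b-1}_{O/\n}$. So each $g_i$ has order $w:=\ord_E\n$, and the residues of the $g_i/g_1$ with $i\geq2$, together with those of the $u_j$, form a transcendence basis of $\C(E)$. Therefore
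\[
\sigma:=dg_1\wedge\dots\wedge dg_b\wedge\bigwedge_j du_j
=g_1^{b-1}\,dg_1\wedge\bigwedge_{i\geq2}d(g_i/g_1)\wedge\bigwedge_jdu_j
\]
has order $(b-1)w+(w-1)$.
\end{proof}

\section{Kodaira--Spencer Classes and the Main Estimate}
In this section $E$ is fixed, and we use the notation of \S\ref{divisors}.

\subsection{Base Change to a Valuation Ring}
Embed $X$ in an affine space with coordinates $z_1,\dots,z_s$ vanishing at $x$, with ideal $I_X$. Put
\[
B:=V[[z_1,\dots,z_s]]/(I_X).
\]
This is a complete local ring, flat over $R$, with $B/\m B=V$. We write $(-)_B:=-\otimes_RB$. The map $\rho$ extends to a $V$-algebra homomorphism $\varepsilon\colon B\to V$, whose kernel $\p$ is generated by the elements $z_j-\rho(z_j)$. Denote the $B$-module $B/\p$ by $\Delta$.

Put $\Gamma:=\Lambda_B=\End_B(M_B)$. For $W\in\add M$ let $P_W:=\Hom_B(M_B,W_B)$, and for a $\Gamma$-module $H$ let $H(W):=\Hom_\Gamma(P_W,H)$. The exact functor $H\mapsto H(R)=H\otimes_\Gamma M_B$ gives an adjoint pair
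\[
\EE\colon\D(\Mod\Gamma)\to\D(\Mod B),\qquad
\FF:=\RHom_B(M_B,-)\colon\D(\Mod B)\to\D(\Mod\Gamma).
\]
The counit $\EE\FF\to\mathrm{id}$ is invertible, so $\FF$ is fully faithful.

\begin{lemma}\label{basechange}
\t{(1)} $\gl\Gamma<\infty$.\\
\t{(2)} If $T$ is a finitely generated $\Gamma$-module with $T(R)=0$, then $\pd_\Gamma T\leq n+2$. If further $H$ is a quotient of $P_\omega$, then $\Ext^{n+2}_\Gamma(T,H)=0$.
\end{lemma}
\begin{proof}
The module $(S_W)_B$ is free of rank one over $V$, and by flatness its projective dimension is at most that of $S_W$. The simple $\Gamma$-modules are the $(S_W)_B/\pi$, so (1) follows from \ref{simples}.

For (2), $T$ is a module over $\underline{\Lambda}_B$, where $\underline{\Lambda}$ is the quotient of $\Lambda$ by the maps that factor through a free module. As the singularity is isolated, $\underline{\Lambda}$ has finite length. Filter $T$ by the powers of its radical. Each subquotient is a finite direct sum of modules $(S_W)_B$ and $(S_W)_B/\pi^a$ with $W\not\cong R$. By \ref{simples}(1) and flatness, $\pd_\Gamma T\leq n+2$ and $\Ext^i_\Gamma(T,P_\omega)=0$ for all $i$. The last assertion holds because $\Ext^{n+2}_\Gamma(T,-)$ is right exact.
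\end{proof}

\subsection{Kodaira--Spencer Classes}
Let $\partial_i$ act on the coefficients of power series. This extends it to an $R$-linear derivation of $B$, and hence to a derivation of $\Gamma=\Lambda\otimes_RB$ that kills $\Lambda$. For a $\Gamma$-module $H$, the rule
\[
(y,y')\cdot\gamma:=(y\gamma,\;y'\gamma+y\,\partial_i(\gamma))
\]
makes $H\oplus H$ an extension of $H$ by itself. This construction is an exact functor of $H$. So its connecting morphisms
\[
\kappa_i(C)\colon C\to C[1]
\]
are natural in $C\in\D(\Mod\Gamma)$. The same rule defines $\kappa_i$ on $\D(\Mod B)$, and $\EE\kappa_i(C)=\kappa_i(\EE C)$. We write $\kappa_i\cdots\kappa_j(C)$ for the Yoneda product.

On $\Delta$ these classes are divisible by powers of $\pi$.

\begin{lemma}\label{KSdivisible}
$\kappa_i(\Delta)\in\pi^{e_i}\Ext^1_B(\Delta,\Delta)$, and $\kappa_i(\FF\Delta)\in\pi^{e_i}\Hom(\FF\Delta,\FF\Delta[1])$.
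\end{lemma}
\begin{proof}
A derivation $\delta\colon B\to V$ along $\varepsilon$ defines a self-extension of $\Delta=V$ by the rule $(y,y')\cdot b=(y\varepsilon(b),\,y'\varepsilon(b)+y\delta(b))$. Its class depends $V$-linearly on $\delta$. The class $\kappa_i(\Delta)$ belongs to $\varepsilon\circ\partial_i$. The substitution $(y,y')\mapsto(y,y'-\partial_iy)$ shows that it also belongs to
\[
\delta_i:=\varepsilon\circ\partial_i-\partial_i\circ\varepsilon.
\]
Now $B=V\oplus\p$, the derivation $\delta_i$ vanishes on $V$, and
\begin{equation}\label{delta}
\delta_i(z_j-\rho(z_j))=-\partial_i\rho(z_j).
\end{equation}
By \eqref{divisible}, $\delta_i$ takes values in $\pi^{e_i}V$, which gives the first assertion. The second follows because $\EE$ induces a $V$-linear bijection $\Hom(\FF\Delta,\FF\Delta[1])\to\Ext^1_B(\Delta,\Delta)$.
\end{proof}

Next we relate their product to differential forms. Put $\mathcal{T}:=\Hom_K(\Omega^1_X\otimes K,K)$, a vector space with basis $\partial_1,\dots,\partial_d$. Then
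\[
\Hom_B(\omega_B,\Delta)=\Hom_V(\omega\otimes V,V)\subset\textstyle\bigwedge^d\mathcal{T}
\]
is a free $V$-module of rank one.

\begin{lemma}\label{fundamental}
\t{(1)} $\Ext^i_B(\Delta,\omega_B)=0$ for $i\neq d$, and $\Ext^d_B(\Delta,\omega_B)$ is free of rank one over $V$.\\
\t{(2)} Let $u\colon\Delta\to\omega_B[d]$ be a generator. If $g\in\Hom_B(\omega_B,\Delta)$ satisfies $\kappa_1\cdots\kappa_d(\Delta)=g[d]\circ u$, then $g$ is a unit of $V$ times $\partial_1\wedge\dots\wedge\partial_d$.
\end{lemma}
\begin{proof}
(1) Choose a system of parameters $x_1,\dots,x_d$ of $\cO_{X,x}$. Put $dx:=dx_1\wedge\dots\wedge dx_d$ and $A:=V[[x_1,\dots,x_d]]$. Then $B$ is finite and free over $A$, and the trace of differential forms identifies $\omega_B$ with $\Hom_A(B,A\,dx)$. So composition with the trace gives
\[
\Ext^i_B(\Delta,\omega_B)\cong\Ext^i_A(\Delta,A\,dx).
\]
As an $A$-module, $\Delta=A/\q$, where $\q$ is generated by the regular sequence $x_j-\rho(x_j)$. This proves (1). We may take $u$ to correspond to the class of the Koszul complex of this sequence, multiplied by $dx$.\\
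(2) We have $\p/\p^2\cong\Omega^1_X\otimes V$, and the $dx_j$ form a basis of $\Omega^1_X\otimes K$. Hence $\q B_\p=\p B_\p$. So $A_\q\to B_\p$ is flat and unramified with trivial residue field extension, and it induces an isomorphism of completions. In particular $B_\p$ is regular of dimension $d$, and localizing at $\p$ gives
\[
\Ext^*_B(\Delta,\Delta)\otimes_VK=\textstyle\bigwedge^*\mathcal{T},\qquad
\Ext^d_B(\Delta,\omega_B)\otimes_VK=\bigwedge^d\mathcal{T}\otimes_K(\omega\otimes K).
\]
By \eqref{delta}, $\kappa_1\cdots\kappa_d(\Delta)$ localizes to $\pm\partial_1\wedge\dots\wedge\partial_d$.

The ring $B\otimes_A\widehat{A_\q}$ is a product of local rings. The only factor that supports $\Delta$ is $\widehat{B_\p}=\widehat{A_\q}$, and on this factor the trace is the identity. Therefore $u$ localizes to $\pm(\partial_{x_1}\wedge\dots\wedge\partial_{x_d})\otimes dx$, where the $\partial_{x_j}$ are dual to the $dx_j$. It follows that $g[d]\circ u$ localizes to $\pm g(dx)\,\partial_{x_1}\wedge\dots\wedge\partial_{x_d}=\pm g$.
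\end{proof}

\subsection{Proof of the Estimate}
We lift $\Delta$ to a $\Gamma$-submodule of $\Hom_B(M_B,\Delta)$ in two ways. Let $g_0$ generate $\Hom_B(\omega_B,\Delta)$; it is a surjective map. Define
\[
L_\omega:=\mathrm{Im}\big(P_\omega\xrightarrow{g_0\circ-}\Hom_B(M_B,\Delta)\big),\qquad
L_R:=\mathrm{Im}\big(P_R\xrightarrow{\varepsilon\circ-}\Hom_B(M_B,\Delta)\big).
\]
Then $L_\omega(R)=L_R(R)=\Delta$, whereas inside $\bigwedge^d\mathcal{T}$ we have
\begin{equation}\label{values}
L_\omega(\omega)=\Hom_V(\omega\otimes V,V),\qquad L_R(\omega)=\sum_{\varphi\in\omega^*}V\varphi.
\end{equation}

\begin{prop}\label{factor}
Let $(L,p)$ be either $(L_\omega,n+1)$ or $(L_R,n+2)$, and let $\iota\colon L\to\FF\Delta$ be the natural morphism. Then in $\D(\Mod\Gamma)$\\
\t{(1)} Every morphism $L\to L[p]$ factors through $\iota$.\\
\t{(2)} Every morphism $\FF\Delta\to L[d]$ factors through $\FF u\colon\FF\Delta\to P_\omega[d]$.
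\end{prop}
\begin{proof}
(1) Let $Z$ be the cone of $\iota$. It suffices to show that $\Hom(Z,L[p+1])=0$. The cohomology modules of $Z$ are finitely generated and lie in degrees $j\geq0$. They vanish at $R$, since $\EE\iota$ is invertible. By \ref{basechange}(1), $L$ has a finite injective resolution, so $\Hom(Z,L[p+1])$ has a finite filtration by subquotients of the groups
\[
\Ext_\Gamma^{p+1+j}(H^j(Z),L),\qquad j\geq0.
\]
By \ref{basechange}(2) these vanish when $p+1+j>n+2$. The only other case is $L=L_\omega$ and $j=0$, and it is covered by the second assertion of \ref{basechange}(2).\\
(2) Let $G$ be a minimal free resolution of $\Delta$ over $B$, so $G_0=B$. By \ref{fundamental}(1), $\Delta$ is isomorphic to the complex $C:=\Hom_B(G,\omega_B)[d]$. This has terms in $\add\omega_B$ and begins with $\omega_B$ in degree $-d$. By duality, the projection $C\to\omega_B[d]$ generates $\Hom(C,\omega_B[d])=H_0(G)$. So we may choose the isomorphism in such a way that this projection is $u$.

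Since $\Ext^{>0}_B(M_B,\omega_B)=0$, we have $\FF\Delta\cong\Hom_B(M_B,C)$. This is a complex of projective $\Gamma$-modules that begins with $P_\omega$ in degree $-d$. Over a ring of finite global dimension every complex of projectives is K-projective. So a morphism $\FF\Delta\to L[d]$ is given by a chain map, and hence by a map $P_\omega\to L$.
\end{proof}

\begin{thm}\label{estimate}
\t{(1)} If $d\geq n+1$, then every $\sigma\in\omega$ satisfies
\[
\ord_E\sigma\geq e_{n+2}+\dots+e_d\geq c\ord_E\m.
\]
\t{(2)} If $d\geq n+2$, then some non-zero $\varphi\in\omega^*$ satisfies
\[
\ord_E\varphi^{-1}\geq e_{n+3}+\dots+e_d\geq(c-1)\ord_E\m.
\]
\end{thm}
\begin{proof}
In each part the second inequality is \ref{elementary}. Let $(L,p)$ be as in \ref{factor}, with $p\leq d$, and put $e:=e_{p+1}+\dots+e_d$. By \ref{factor}(1) we can write $\kappa_1\cdots\kappa_p(L)=\alpha\circ\iota$ with $\alpha\colon\FF\Delta\to L[p]$. Naturality of the remaining classes gives
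\[
\kappa_1\cdots\kappa_d(L)=\pm\,\alpha[d-p]\circ\kappa_{p+1}\cdots\kappa_d(\FF\Delta)\circ\iota.
\]
By \ref{KSdivisible} the middle factor is divisible by $\pi^e$. So the right hand side equals $\pi^e\beta\circ\iota$ for some $\beta\colon\FF\Delta\to L[d]$. By \ref{factor}(2), $\beta=g[d]\circ\FF u$ for some $g\in\Hom_\Gamma(P_\omega,L)=L(\omega)$. Applying $\EE$, we obtain
\[
\kappa_1\cdots\kappa_d(\Delta)=(\pi^eg)[d]\circ u.
\]
Hence by \ref{fundamental}(2)
\[
\partial_1\wedge\dots\wedge\partial_d\in\pi^eL(\omega).
\]
Now use \eqref{values}. For $L=L_\omega$, the pairing of $\partial_1\wedge\dots\wedge\partial_d$ with any $\sigma\in\omega$ lies in $\pi^eV$, which is (1). For $L=L_R$, the $V$-module $L(\omega)$ is generated by a single $\varphi\in\omega^*$. The pairing of $\partial_1\wedge\dots\wedge\partial_d$ with $\varphi^{-1}$ then lies in $\pi^eV$, which is (2).
\end{proof}

\begin{example}
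The ring $\C[[y_1,y_2,y_3]]^{\pm1}$ has finite CM type \cite{AR}, so $n=c=1$. For the exceptional divisor $E$ of the blowup of $x$ we have $(e_1,e_2,e_3)=(0,1,1)$. The generators $y_i\,dy$ of $\omega$ have order $1$ along $E$, and the reciprocals $y_i^{-1}dy$ of the generators of $\omega^*$ have order $0$. So both parts of \ref{estimate} are equalities here.
\end{example}

\begin{remark}\label{onlyresolution}
So far we have used only that $M\in\CM R$, that $R\oplus\omega\in\add M$, and the conclusion of \ref{resolution}. The same is true of everything below, apart from the Gorenstein case of \ref{dimension}. The results can therefore be read as lower bounds for the length of resolutions by an arbitrary generator-cogenerator of $\CM R$.
\end{remark}

\section{Rational and Log Terminal Singularities}
Choose a projective resolution $\mu\colon Y\to X$ which is an isomorphism over $X\setminus\{x\}$, whose fibre over $x$ is supported on a simple normal crossing divisor, and on which $\m$ and $\omega^*$ generate invertible sheaves. These sheaves are globally generated, and have the form
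\[
\m\cO_Y=\cO_Y(-F),\qquad \omega^*\cO_Y=\cO_Y(-K_Y+G)
\]
for divisors $F$ and $G$ supported over $x$. The coefficient of $E$ in $G$ is the largest value of $\ord_E\varphi^{-1}$. So \ref{estimate} gives
\begin{align}
\omega&=H^0(Y,K_Y-cF)&&\mbox{if }c\geq0,\label{first}\\
G&\geq(c-1)F&&\mbox{if }c\geq1.\label{second}
\end{align}

Let $f_1,\dots,f_d\in\m$ be general. Write $X_j\subset X$ for the zero scheme of $f_1,\dots,f_j$, and $Y_j\subset Y$ for the zero scheme of the same elements viewed as sections of $\cO_Y(-F)$.

\subsection{Hyperplane Sections}

\begin{thm}\label{rational}
If $d\geq n+1$, then $X_c$ has rational singularities.
\end{thm}
\begin{proof}
By Bertini, $Y_c$ is smooth of dimension $n+1$ and has no component over $x$. Thus $X_c$ is CM of dimension $n+1\geq2$ and is smooth outside $x$. So it is normal, and $Y_c\to X_c$ is a resolution. The residue $\sigma\mapsto\sigma/(df_1\wedge\dots\wedge df_c)$ gives isomorphisms
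\[
\omega|_{X_c}\cong\omega_{X_c},\qquad \cO_Y(K_Y-cF)|_{Y_c}\cong\omega_{Y_c},
\]
which agree away from $x$. By \eqref{first}, every section of $\omega_{X_c}$ is therefore regular on $Y_c$. A normal CM variety with this property has rational singularities \cite[5.12]{KM}.
\end{proof}

\begin{cor}\label{multiplicity}
If $d\geq n+1$, then $\m^{n+1}R\subseteq(f_1,\dots,f_d)R$, and the multiplicity of $R$ is at most $\binom{h+n}{n}$, where $h=\dim_\C\m/\m^2-d$.
\end{cor}
\begin{proof}
In a rational singularity of dimension $r$, a parameter ideal contains the integral closure of its $r$th power \cite[2.1]{LT}. The elements $f_{c+1},\dots,f_d$ generate a reduction of the maximal ideal of $\cO_{X_c,x}$. So \ref{rational} gives the inclusion. The multiplicity of $R$ is the length of $R/(f_1,\dots,f_d)$, and this ring is now a quotient of $\C[y_1,\dots,y_h]/(y_1,\dots,y_h)^{n+1}$.
\end{proof}

\begin{example}\label{sharp}
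Let $S:=\C[[y_0,\dots,y_n]]$, and let $R$ be its $r$th Veronese subring with $r\geq n+1$. Then $S$ is an $n$-cluster tilting $R$-module \cite[2.5]{Iyama1}. The corresponding standard graded ring has $a$-invariant $-1$, so its artinian reduction is non-zero in degree $n$. Thus $\m^nR\not\subseteq(f_1,\dots,f_d)R$.
\end{example}

\subsection{Anticanonical Divisors}

\begin{thm}\label{klt}
Suppose that $d\geq n+2$, and let $D$ and $D'$ be the divisors of two general elements of $\omega^*$. Then\\
\t{(1)} The pair $(X,\frac12(D+D'))$ is klt.\\
\t{(2)} If $R$ is not Gorenstein, then $D\cap X_j$ has Gorenstein canonical singularities for $0\leq j\leq c-1$.
\end{thm}
\begin{proof}
Let $\varphi$ define $D$, and let $D_Y$ be its zero scheme as a section of $\cO_Y(-K_Y+G)$. Define $D'_Y$ in the same way. By Bertini, $D_Y$ and $D_Y'$ are smooth, they are the strict transforms of $D$ and $D'$, and together with the fibre over $x$ they form a simple normal crossing divisor. The form $\varphi^{-1}$ has divisor $-D$ on $X$ and divisor $G-D_Y$ on $Y$. So $K_X+D\sim0$ and
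\[
K_Y+D_Y=\mu^*(K_X+D)+G.
\]
(1) Averaging this equation with the one for $D'$ gives
\[
K_Y+\tfrac12(D_Y+D'_Y)-G=\mu^*\big(K_X+\tfrac12(D+D')\big).
\]
As $G\geq0$ by \eqref{second}, every coefficient of the boundary on the left is less than $1$.\\
(2) We have $x\in D$. The exact sequence $0\to\omega\xrightarrow{\varphi}\cO_X\to\cO_D\to0$ and the depth lemma show that $D$ is CM. Put $Z:=D\cap X_j$ and $Z_Y:=D_Y\cap Y_j$. As in \ref{rational}, $Z$ is CM and normal of dimension $d-1-j\geq2$, and $Z_Y\to Z$ is a resolution. The iterated residue of $\varphi^{-1}/(f_1\cdots f_j)$ is a nowhere vanishing top form on $Z\setminus\{x\}$. So it generates $\omega_Z$, and $Z$ is Gorenstein. Its divisor on $Z_Y$ is $(G-jF)|_{Z_Y}$, which is effective by \eqref{second}. Hence $Z$ is canonical.
\end{proof}

\section{Bounds on the Dimension}\label{dimsection}
If $d\leq n+1$ there is nothing to prove, so in this section we assume that $c\geq1$. In the non-Gorenstein cases we compare \ref{estimate}(2) with a divisor of small discrepancy.

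\subsection{The Non-$\Q$-Gorenstein Case}\label{nonQ}

\begin{prop}\label{notQGor}
If $K_X$ is not $\Q$-Cartier, then $d\leq2n+2$.
\end{prop}
\begin{proof}
On a variety of klt type, the algebra $\bigoplus_{j\geq0}\cO_X(jH)$ is finitely generated for every Weil divisor $H$; this is a consequence of \cite{BCHM}, see \cite[Exercise 90]{Kollar}. So by \ref{klt} we can form
\[
X^\pm:=\Proj\bigoplus_{j\geq0}\cO_X(\pm jK_X).
\]
These are normal varieties, the maps $X^\pm\to X$ are small and are isomorphisms outside $x$, and $\pm K_{X^\pm}$ is $\Q$-Cartier and ample \cite[6.2]{KM}. Let $F^\pm$ be the fibres over $x$. They have positive dimension, since $K_X$ is not $\Q$-Cartier.

We first check that
\begin{equation}\label{flip}
\dim F^++\dim F^-\geq d-1.
\end{equation}
Let $Z$ be the closure of $X\setminus\{x\}$ in $X^+\times_XX^-$. For sufficiently divisible $j$, the ideal $\cO_X(jK_X)\cdot\cO_X(-jK_X)$ becomes invertible on $Z$. Its zero set on $X$ is $\{x\}$. So the fibre of $Z$ over $x$ has dimension $d-1$, and this fibre lies in $F^+\times F^-$.

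Now let $(O,\n)$ be the local ring of $X^\pm$ at the generic point of a component of $F^\pm$ of largest dimension, and put $b:=d-\dim F^\pm$. Take $E$ and $\sigma$ from \ref{rees}, and $\varphi$ from \ref{estimate}(2). Put $w:=\ord_E\n\leq\ord_E\m$. Since $X^\pm\to X$ is small, $\varphi$ is a section of $\cO(-K_{X^\pm})$. So the function $\varphi(\sigma)$ is regular in codimension one on $\mathrm{Spec}\,O$, and hence lies in $O$. Its order satisfies
\begin{equation}\label{order}
\ord_E\varphi(\sigma)=\ord_E\sigma-\ord_E\varphi^{-1}\leq(b-c+1)w-1.
\end{equation}
The left hand side is non-negative, so $b\geq c$. Thus $\dim F^-\leq d-c$.

On $X^+$ we gain one more. A power of $\varphi$ is a section of an anti-ample line bundle, so it vanishes on every projective subvariety of positive dimension. Hence $\varphi(\sigma)\in\n$, and the left hand side of \eqref{order} is at least $w$. This gives $b\geq c+1$, so $\dim F^+\leq d-c-1$.

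Substituting in \eqref{flip} gives $2c\leq d$, that is, $d\leq2n+2$.
\end{proof}

\subsection{The $\Q$-Gorenstein Case}

\begin{prop}\label{QGor}
Suppose that $K_X$ is $\Q$-Cartier but not Cartier. Then\\
\t{(1)} $d\leq n+1+\max\{n+1,k\}$.\\
\t{(2)} If the coordinate ring of $X$ is standard graded with vertex $x$, then $d\leq2n+1$.
\end{prop}
\begin{proof}
(1) Put $l:=\max\{n+1,k\}$. We may assume that $d>l$. After shrinking $X$, take the index one cover $X'\to X$ \cite[5.19]{KM}. It is finite, and \'etale outside $x$, and $X'$ is normal with $\omega_{X'}$ generated by one form $\sigma_0$. Let $\n$ be the ideal of a point over $x$.

The divisor of any non-zero $\tau\in\omega$ or $\psi\in\omega^*$ passes through $x$, so the functions $\tau/\sigma_0$ and $\psi(\sigma_0)$ lie in $\n$. Their product is $\psi(\tau)$. Hence the ideal $I:=\m^2+\tr\omega$, for which $\dim_\C\m/I=k$, maps into $\n^2$.

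Apply \ref{rees} at $\n$ to obtain a divisor $E'$ and a form $\sigma$, and put $w:=\ord_{E'}\n$. On $\C(X)$ we have $\ord_{E'}=r\ord_E$ for some $r\geq1$ and some prime divisor $E$ over $x$. By \ref{elementary}, $re_i\geq w$ for $i\geq2$, and $re_i\geq2w$ for $i\geq l+2$. Take $\varphi$ from \ref{estimate}(2). Since $l+2\geq n+3$, the ramification formula gives
\[
\ord_{E'}\varphi^{-1}+1=r(\ord_E\varphi^{-1}+1)>r(e_{n+3}+\dots+e_d)\geq(c-1)w+(d-l-1)w.
\]
On the other hand $\ord_{E'}\sigma+1=dw$ and $\varphi(\sigma)\in\n$. Therefore
\[
w\leq\ord_{E'}\varphi(\sigma)<(l+2-c)w.
\]
So $c\leq l$, as required.\\
(2) Here $X$ is the cone over a smooth projective variety $E$ of dimension $d-1$, with hyperplane class $H$. The blowup $\mu\colon Y\to X$ of $x$ is smooth with exceptional divisor $E$. Write $K_Y=\mu^*K_X+(a-1)E$ with $a\in\Q$. By adjunction, $-K_E\sim_\Q aH$.

Take $\varphi$ from \ref{estimate}(2). Its divisor $D$ passes through $x$, so
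\[
c-1\leq\ord_E\varphi^{-1}=a-1-\ord_E\mu^*D<a-1.
\]
Thus $a>c$. In particular $E$ is Fano, so $\Pic E$ is torsion-free. If $a$ were an integer, then $K_E\sim-aH$ and $K_X$ would be Cartier. Hence $a=i/j$ in lowest terms with $j\geq2$, and $-K_E$ is divisible by $i$ in $\Pic E$. The index of a Fano manifold of dimension $d-1$ is at most $d$ \cite{KO}. So $c<a\leq d/2$, which means $d\leq2n+1$.
\end{proof}

\subsection{Conclusion}

\begin{thm}\label{dimension}
If $R$ is not a hypersurface, then $d\leq n+1+\max\{n+1,k\}$. If in addition $R$ is nearly Gorenstein, or $K_X$ is not $\Q$-Cartier, or the coordinate ring of $X$ is standard graded with vertex $x$, then $d\leq2n+2$.
\end{thm}
\begin{proof}
Nearly Gorenstein rings have $k=0$. So if $R$ is not Gorenstein, all the assertions follow from \ref{notQGor} and \ref{QGor}.

If $R$ is Gorenstein and $c\geq1$, then $R$ is a hypersurface by \cite{Bergh}; we recall the argument. By Auslander--Reiten duality \cite{Auslander}, the stable category of $\CM R$ has Serre functor $[d-1]$. So $\Ext^i_R(M,M[c])$ is dual to $\Ext^{n-i}_R(M,M)$, which is zero for $0<i<n$. Hence $[c]$ permutes the finitely many non-free indecomposable summands of $M$, and $M$ has bounded Betti numbers. By \ref{resolution}, so does the $d$th syzygy of the residue field. A complete local ring whose residue field has bounded Betti numbers is a hypersurface \cite{Tate,Herzog}.
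\end{proof}

\end{document}
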